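\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\renewcommand{\dag}{\ensuremath{\dagger}}
\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{The predictions of \dag-categories and\\ the limit of quantum inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vicary showed that finite \dag-limits and a simple tensor unit force the scalars of a monoidal \dag-category to resemble the complex numbers. We determine exactly what these axioms, for a symmetric and bilinear tensor product, imply about experiments. For every finite network or circuit with independent sources, a table of probabilities occurs in some such category if and only if it passes every level of the quantum inflation hierarchy. All of these tables occur in a single category, which has complex scalars and satisfies every one of Heunen and Kornell's axioms for Hilbert spaces apart from the separator axiom. This identifies the limit of quantum inflation on arbitrary networks, and a variant of the hierarchy does the same job for real scalars. For Bell experiments, the axioms give precisely the commuting-operator correlations. Duals and Dedekind completeness together cut these down to the finite-dimensional quantum correlations, and no recursively enumerable list of first-order axioms can take the place of Dedekind completeness.
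\end{abstract}

\section{Introduction}

In this paper we find out which experimental statistics are permitted by the categorical axioms for quantum theory. The axioms speak only of how processes are composed, reversed and superposed, and make no mention of Hilbert spaces or real numbers. We will see that their empirical content has an exact description, valid for every finite experiment, in terms of a hierarchy of semidefinite programs that is already used in quantum information.

Our starting point is Vicary's work \cite{V} in the framework of Abramsky and Coecke \cite{AC}. He proved that the scalars of a nontrivial monoidal \dag-category with finite \dag-limits and simple unit embed in an involutive field with orderable fixed field, and that they embed in $\C$ under a Dedekind completeness hypothesis. Later work passed from the scalars to the whole category \cite{H,HK,LT,DH}; in particular, Heunen and Kornell characterized the category of Hilbert spaces. Those results assume that a simple object is a \emph{separator}, so that processes are determined by their action on its states. That assumption is strong: for the tensor unit, it already fails for fermions. We ask what the axioms predict without it.

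A \emph{theory}, for us, is a category satisfying Vicary's algebraic hypotheses in which systems can be exchanged, and in which forming compound systems respects superposition and reversal. An \emph{experiment} consists of independent sources, each emitting several wires, together with gates and measurements acting on specified wires. To implement it, we choose a system for each wire, a normalized state for each source, and a process for each gate. Every sequence of outcomes then receives a scalar. We can always order the self-adjoint scalars so that these values lie between $0$ and $1$. Discarding infinitesimals leaves a table of real probabilities, which we call a \emph{prediction} of the theory.

There is a simple necessary condition for a table to be a prediction. Take $n$ copies of each source. A gate can now be applied to any choice of copies of its wires, and gates on disjoint wires commute. Expectation values are unchanged when the copies of a source are permuted, and $n$ disjoint runs of the experiment are independent. The existence of a state with these properties is level $n$ of the \emph{quantum inflation hierarchy} of Wolfe, Pozas-Kerstjens, Grinberg, Rosset, Ac\'in and Navascu\'es \cite{W}. Our main result is that this necessary condition is sufficient.

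\medskip
\noindent\emph{A table is predicted by some theory if and only if it passes every level of quantum inflation. Moreover, one theory with complex scalars predicts all such tables, for all experiments.}
\medskip

This also tells us what quantum inflation converges to. Classical inflation converges to the classical correlations of any network \cite{NW}. In the quantum case, Ligthart, Gachechiladze and Gross obtained convergence after modifying the hierarchy and bounding the Schmidt rank of the measurements \cite{LGG}. The limit of the unmodified hierarchy was identified for the bilocal network by Ligthart and Gross \cite{LG}, and recently for trees by Xu, Klep and Renou \cite{XKR}, who record the general case as open. Moradi Kalarde and coauthors have shown that the hierarchy remains a valid necessary condition for certain composition rules other than the Hilbert space tensor product \cite{MK}. We give a matching sufficient condition on every network. Our description is by axioms, and we do not claim that it agrees with the particular operator models of \cite{LGG,XKR} on general networks.

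The difficulty is that inflation supplies too little data to define a category. It evaluates a closed diagram only when all the wires leaving a source return to the same reversed source. A category must also evaluate the other diagrams, such as a swap test on one wire of two identical sources, and must do so compatibly with positivity. We show that they can all be given the value zero. Physically, every source is made infinitely entangled across each division of its wires, in a way that the gates cannot detect. The consistency of this choice comes down to one identity between projections, which is forced by the permutation symmetry.

After proving the main theorem we return to two matters raised by \cite{V}. Vicary's theorem allows real scalars, and we find exactly which tables exclude them. He also singles out Dedekind completeness as his most debatable hypothesis. On its own it turns out to have no observable consequences. In the presence of duals it has observable consequences which no effective first-order axiomatization can recover.

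\section{Theories, experiments and inflation}

\subsection*{Theories}

We write composition from right to left. In a \emph{symmetric monoidal \dag-category} we require that $(f\otimes g)^\dag=f^\dag\otimes g^\dag$ and that the coherence isomorphisms are unitary. A morphism $f$ is an \emph{isometry} if $f^\dag f=1$, and a \emph{projection} if $f=f^\dag=f^2$.

Following \cite{V}, a \dag-category enriched in commutative monoids has \emph{finite \dag-limits} if each finite forest-shaped diagram, with parallel arrows allowed, has a limit whose maps $l_i$ to the leaves satisfy $\sum_i l_i^\dag l_i=1$. This includes \dag-biproducts and \dag-equalizers. The unit $I$ is \emph{simple} if every monomorphism into it is zero or invertible.

\begin{defn}
A \emph{theory} is a nontrivial, locally small, symmetric monoidal \dag-category with finite \dag-limits and simple unit, in which $f\otimes g$ preserves finite sums in each variable.
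\end{defn}

\noindent
Thus we add to the hypotheses of \cite{V} only the symmetry, and the compatibility of $\otimes$ with $+$ and \dag. We will use the following results of that paper, numbered as in its arXiv version.
\begin{itemize}
\item Addition of morphisms is cancellable, and $f^\dag f+g^\dag g=f^\dag g+g^\dag f$ implies $f=g$ (Lemmas 2.6 and 2.9).
\item The scalars $I\to I$ contain the positive rationals, and embed in an involutive field (Lemma 2.8 and Theorem 3.1).
\item If the self-adjoint scalars form a Dedekind-complete ordered semiring, then the scalars are $\R^{\geq0}$ or $\R$ with trivial involution, or $\C$ with complex conjugation (Theorem 4.2 and the remark following it).
\end{itemize}
By the first of these, a theory \cat C embeds in the category $\cat C^\pm$ of formal differences of parallel morphisms, and $x^\dag x=0$ implies $x=0$ there. To extract probabilities we need an order.

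\begin{defn}
An \emph{ordered \dag-category} is a symmetric monoidal \dag-category, enriched in abelian groups compatibly with $\otimes$ and \dag, together with an involution-preserving ring embedding of its scalars in $R[i]$ for a real closed field $R$, such that $x^\dag x\geq0$ for all $x:I\to X$.
\end{defn}

\begin{lemma}[Ordering]\label{order}
For every theory \cat C, there is an embedding that makes $\cat C^\pm$ an ordered \dag-category.
\end{lemma}

\begin{proof}
Let $K$ be the field of fractions of the scalars of $\cat C^\pm$, and $K_0$ its fixed field. Let $N$ be the set of scalars $x^\dag x$, for $x:I\to X$ in $\cat C^\pm$. Using biproducts, we see that $N$ is closed under addition, and that a sum of elements of $N$ vanishes only if each term does. Using tensor products, we see that $N$ is closed under multiplication. Hence the quotients of elements of $N$ form a subset of $K_0$ which is closed under sums and products, contains $z^\dag z$ for every $z\in K$, and omits $-1$. By the Artin--Schreier theorem this subset is nonnegative for some ordering of $K_0$. Let $R$ be the real closure for that ordering. If $K\neq K_0$, then $K=K_0(y)$ with $y^\dag=-y$, and we send $y$ to $i\sqrt{y^\dag y}$.
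\end{proof}

An element of $R[i]$ is \emph{finite} if its modulus is bounded by an integer. Its real and imaginary parts then determine cuts in the rationals, and so real numbers. This defines the \emph{standard part} $\st$, a $*$-homomorphism from the finite elements to $\C$ which preserves nonnegativity.

\subsection*{Experiments}

A \emph{setup} consists of a set $W$ of \emph{wires}, a partition $\cS$ of $W$ into nonempty finite sets called \emph{sources}, and a set of \emph{gates}. Each gate $g$ has a nonempty finite set of wires $W_g\subseteq W$, and is of one of two kinds. A \emph{unitary} has one symbol $u$, and a \emph{measurement} has finitely many symbols $e_a$, subject respectively to the relations
\begin{equation}\label{gates}
u^*u=uu^*=1,\qquad\qquad e_a^*=e_a,\quad e_ae_b=\delta_{ab}e_a,\quad \textstyle\sum_ae_a=1.
\end{equation}
An \emph{experiment} is a finite setup together with a list $h_1,\dots,h_r$ of words in the symbols and their adjoints, called \emph{histories}. This allows gates to overlap and to be applied adaptively, since each branch of a protocol is a history. Ancillas and environments are represented by extra wires.

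An \emph{implementation} consists of an object $X_w$ for each wire, an isometry $\psi_s:I\to\bigotimes_{w\in s}X_w$ for each source, and endomorphisms of $\bigotimes_{w\in W_g}X_w$ satisfying \eqref{gates} for each gate. We extend gates by identities, and suppress the symmetries that reorder wires. Writing $\Psi=\bigotimes_s\psi_s$, the \emph{probability} of $h_j$ is the scalar $\Psi^\dag h_j^\dag h_j\Psi$.

\begin{defn}
An ordered \dag-category \emph{predicts} a table $p\in\R^r$ if, for some implementation, the probability of each $h_j$ has standard part $p_j$. A theory \cat C predicts $p$ if $\cat C^\pm$ does, for some embedding as in Lemma~\ref{order}.
\end{defn}

\noindent
When the scalars are $\R$ or $\C$, this just says that the probabilities equal $p$.

In a \emph{network experiment} the wires are also partitioned among parties, each receiving at most one wire from each source. Every party has a finite list of measurements on its wires, and a history is a product of one outcome symbol from each party. A \emph{Bell experiment} is a network experiment with one source.

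\subsection*{The inflation hierarchy}

Let $\Bbbk$ be $\R$ or $\C$, and fix a setup. A \emph{typed set} is a set $U$ with a map to $W$, and maps between typed sets are always required to preserve types. A \emph{placement} of a gate $g$ in $U$ is a map $W_g\to U$. Let $A(U)$ be the unital $*$-algebra over $\Bbbk$ generated by one copy of the symbols of $g$ for each placement of each gate $g$. The relations are \eqref{gates} for each placement, together with the requirement that the symbols of placements with disjoint images, and their adjoints, commute. An injection $U\to V$ induces a homomorphism $A(U)\to A(V)$.

A \emph{state} on $A(U)$ is a linear functional with $\omega(1)=1$, $\omega(a^*)=\overline{\omega(a)}$ and $\omega(a^*a)\geq0$. Every word in the generators acts as a contraction in the GNS representation, so the states form a compact set under pointwise convergence.

Put $A_n=A(W\times\{1,\dots,n\})$ and $A_\infty=A(W\times\N)$. We think of $\cS\times\N$ as the set of copies of sources. An element of either algebra is \emph{supported} in a set $F$ of copies if it can be written using only placements on the wires of those copies. Disjointly supported elements commute. Let $G$ be the group of permutations of $\cS\times\N$ which preserve the first coordinate and move finitely many points. It acts on $A_\infty$, and the subgroup $G_n$ moving only the first $n$ copies of each source acts on $A_n$.

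For $a\in A(W)$, write $a^{(k)}$ for its image under $w\mapsto(w,k)$. Given an experiment and a table $p$, put $q_j=h_j^*h_j$, and also $q_0=1$ and $p_0=1$.

\begin{defn}
The table $p$ \emph{passes level $n$ over $\Bbbk$} if there is a $G_n$-invariant state $\omega$ on $A_n$ with
\begin{equation}\label{diag}
\omega\big(q_{j_1}^{(1)}\cdots q_{j_n}^{(n)}\big)=p_{j_1}\cdots p_{j_n}\qquad\text{for all }j_1,\dots,j_n\in\{0,\dots,r\}.
\end{equation}
When $\Bbbk=\R$, we also require that
\begin{equation}\label{transpose}
\omega(ab)=\omega(a^*b)\qquad\text{whenever $a$ and $b$ are disjointly supported.}
\end{equation}
\end{defn}

\noindent
For networks and $\Bbbk=\C$ this is the hierarchy of \cite{W}. Condition \eqref{transpose} is a version of the partial transposition constraint of Renou and coauthors \cite{R}. Truncating to words of bounded length turns each level into a convergent sequence of semidefinite programs \cite{PNA,W}.

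\section{Realizing the hierarchy in a \dag-category}

We can now state our main theorem.

\begin{theorem}\label{main}
There is a theory $\cat Q_\C$ with scalars $\C$ such that, for every experiment and every table $p$, the following are equivalent:
\begin{enumerate}
\item some theory predicts $p$;
\item $p$ passes every level of the inflation hierarchy over $\C$;
\item $\cat Q_\C$ predicts $p$.
\end{enumerate}
There is likewise a theory $\cat Q_\R$ with scalars $\R$, for which the same holds with $\C$ replaced by $\R$ and with the first condition restricted to theories whose scalars are all self-adjoint. In both $\cat Q_\C$ and $\cat Q_\R$, every isometry is a kernel, and the subcategory of isometries has directed colimits.
\end{theorem}

\noindent
The last sentence means that these categories satisfy all of the axioms in \cite{HK} other than the requirement that $I$ be a monoidal separator. The implication $3\Rightarrow1$ is trivial. We first prove $1\Rightarrow2$, and then build $\cat Q_\Bbbk$ in stages.

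\subsection*{From a theory to the hierarchy}

\begin{lemma}[Soundness]\label{sound}
A table predicted by an ordered \dag-category passes every level over $\C$. If the scalars are all self-adjoint, it also passes every level over $\R$.
\end{lemma}

\begin{proof}
Let $\Psi$ now be the tensor product of $n$ copies of every source. Each generator of $A_n$ gives an endomorphism of the codomain of $\Psi$, and these satisfy the defining relations because $\otimes$ is a bilinear functor. For a generator or its adjoint $a$ we have $(ax)^\dag(ax)\leq x^\dag x$: there is equality for a unitary, and for a projection the difference is the squared norm of $(1-a)x$. So for a word $b$, the scalar $z=\Psi^\dag b\Psi$ satisfies
\[
0\leq(b\Psi-\Psi z)^\dag(b\Psi-\Psi z)\leq1-z^\dag z,
\]
and is finite. Put $\omega(b)=\st(z)$. Since the relations have integer coefficients, this extends to a Hermitian linear functional on $A_n$.

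For words $b_1,\dots,b_m$, consider the matrix with entries $(b_k\Psi)^\dag(b_l\Psi)$. Clearing denominators shows that it is positive semidefinite over the field of fractions of the scalars. It can be diagonalized by a congruence over that field, so it is positive semidefinite over $R[i]$. Testing against vectors with entries in $\mathbb Q[i]$ and taking standard parts, we see by density that $\omega$ is positive.

An element of $G_n$ is implemented by a permutation of the wires, which fixes $\Psi$ by naturality of the symmetry. So $\omega$ is invariant. For disjointly supported words we have $\Psi^\dag ab\Psi=(\Psi^\dag a\Psi)(\Psi^\dag b\Psi)$, which gives \eqref{diag}. If the scalars are self-adjoint, then $\omega$ is real on words and the same equation gives \eqref{transpose}.
\end{proof}

\subsection*{Making the sources independent}

Call a state on $A_\infty$ \emph{factorizing} if it is $G$-invariant and $\omega(ab)=\omega(a)\omega(b)$ for all disjointly supported $a$ and $b$. We obtain one by an extreme point argument in the style of St\o rmer \cite{St}. Arguments of de Finetti type were brought to inflation in \cite{NW,LGG}.

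Let $\omega$ be any invariant state on $A_\infty$, with GNS space $H$ and cyclic vector $\xi$. The group $G$ acts unitarily on $H$ by $\gamma(a\xi)=\gamma(a)\xi$. Given $a\in A_\infty$, choose $\gamma_k\in G$ which move a finite support of $a$ \emph{to infinity}, meaning that its images eventually avoid any given finite set. For fixed $b,c$ and large $k$,
\[
\langle b\xi,\gamma_k(a)c\xi\rangle=\omega\big(\gamma_k(a)\,b^*c\big).
\]
This is independent of $k$ and of the choices, since two translates of $a$ supported away from $b$ and $c$ are related by an element of $G$ fixing $b$ and $c$. The operators $\gamma_k(a)$ are uniformly bounded, so they have a weak limit $z(a)$. This commutes with $A_\infty$, is linear in $a$, and satisfies $z(a^*)=z(a)^*$ and
\begin{equation}\label{tail}
\langle\xi,z(a)b\xi\rangle=\omega\big(\gamma(a)b\big)\qquad\text{whenever $\gamma(a)$ and $b$ are disjointly supported.}
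\end{equation}
Thus $\omega$ is factorizing exactly when $z(a)=\omega(a)1$ for all $a$.

\begin{lemma}[Factorization]\label{factor}
If $p$ passes every level over $\Bbbk$, then there is a factorizing state on $A_\infty$ with $\omega(q_j^{(1)})=p_j$ for all $j$.
\end{lemma}

\begin{proof}
Put $d_j=q_j-p_j$. Let $\Omega$ be the set of invariant states such that $\omega(d_j^{(1)}b)=0$ for all $j$ and all $b$ supported away from the first copies, and which satisfy \eqref{transpose} if $\Bbbk=\R$. It is compact and convex.

To see that it is nonempty, take a pointwise ultralimit of states witnessing the finite levels. Since $A_\infty$ is the direct limit of the $A_n$, this is an invariant state $\omega$ on $A_\infty$, which satisfies \eqref{transpose} if $\Bbbk=\R$. By \eqref{diag},
\[
\|z(d_j^{(1)})\xi\|^2=\lim_k\lim_l\omega\big(d_j^{(k)}d_j^{(l)}\big)=0,
\]
so \eqref{tail} shows that $\omega\in\Omega$.

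Now let $\omega$ be an extreme point of $\Omega$. Take $a=a^*$, scaled so that $\|z(a)\|<1$, and define
\[
\omega_\pm(b)=\langle\xi,(1\pm z(a))b\xi\rangle.
\]
These functionals are Hermitian and positive. By \eqref{tail} they equal $\omega(b)\pm\omega(\gamma(a)b)$ for any $\gamma$ moving $a$ far enough away, so they are invariant and inherit the linear conditions defining $\Omega$. Their average is $\omega$, and $\omega_\pm(1)=1\pm\omega(a)>0$. Extremality therefore gives $\omega_+=(1+\omega(a))\omega$. Since $z(a)$ commutes with $A_\infty$ and $\xi$ is cyclic, this says that $z(a)=\omega(a)1$.

Over $\C$ the self-adjoint elements span $A_\infty$. Over $\R$, condition \eqref{transpose} gives $z(a)=z(\frac12(a+a^*))$ for every $a$. In both cases $\omega$ is factorizing, and taking $b=1$ in the definition of $\Omega$ gives the required probabilities.
\end{proof}

\subsection*{Spaces of states}

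For the construction we fix a setup, not necessarily finite, and a factorizing state $\omega$. For finite $F\subseteq\cS\times\N$, let $H_F\subseteq H$ consist of the vectors fixed by every element of $G$ that fixes $F$ pointwise, and let $P_F$ be the projection onto it. These spaces contain $\xi$ and increase with $F$. Elements of $A_\infty$ supported in $F$ preserve $H_F$.

The first part of the next lemma is familiar from the theory of tame representations of the infinite symmetric group, which begins with \cite{Li}. It will become the interchange law for our tensor product.

\begin{lemma}\label{square}
Let $F$ and $F'$ be finite sets of copies.
\begin{enumerate}
\item $P_FP_{F'}=P_{F\cap F'}$.
\item If $a$ is supported away from $F$, then $P_F\,a\,P_F=\omega(a)P_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in H_{F'}$. Choose $\gamma_k$ fixing $F$ pointwise and moving $F'\setminus F$ to infinity, and let $v'$ be a weak cluster point of the vectors $\gamma_kv\in H_{\gamma_kF'}$. Any $\gamma\in G$ fixing $F\cap F'$ pointwise also fixes $\gamma_kF'$ pointwise for large $k$, and hence fixes $v'$. So $v'\in H_{F\cap F'}\subseteq H_F$. As $P_F\gamma_k=P_F$, we obtain $P_Fv=P_Fv'=v'$. It follows that $P_FP_{F'}=P_{F\cap F'}P_FP_{F'}=P_{F\cap F'}$.

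For the second part, choose $\gamma_k$ fixing $F$ pointwise and moving the support of $a$ to infinity. Then $P_FaP_F=P_F\gamma_k(a)P_F$, which converges weakly to $P_Fz(a)P_F=\omega(a)P_F$.
\end{proof}

A \emph{grouping} of a finite typed set $U$ is a partition $\Pi$ of $U$ into blocks, each of which is mapped bijectively onto a source by the type map. It records which wires were emitted together. A \emph{labelling} of $\Pi$ assigns to the blocks distinct copies of their respective sources, and so identifies $\Pi$ with a set $F\subseteq\cS\times\N$ and $U$ with the wires of $F$.

Two labellings differ by some $\gamma\in G$, and the unitary $\gamma:H_F\to H_{\gamma F}$ depends only on the restriction of $\gamma$ to $F$. Identifying along these unitaries gives a Hilbert space $H_\Pi$ that does not depend on the labelling. It carries an action of $A(U)$. If $U\subseteq U'$ and $\Pi\subseteq\Pi'$, there is an isometric inclusion $H_\Pi\to H_{\Pi'}$ which intertwines the actions of $A(U)$. All of this is natural with respect to bijections of typed sets. We define
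\[
\cH(U)=\bigoplus_{\Pi\text{ a grouping of }U}H_\Pi.
\]
This is zero if $U$ has no grouping, while $\cH(\varnothing)$ contains $\xi$. Making different groupings orthogonal is how we assign the value zero to the diagrams that inflation does not evaluate.

\subsection*{Processes}

A system may have no states by itself, so we describe processes by their action in the presence of spectators. From now on $U,V,Y,Z$ are finite words in $W$, regarded as typed sets, and juxtaposition is concatenation. We order each source, so that it too is a word.

A \emph{process} $T:U\to V$ is a uniformly bounded family of operators
\[
T_Z:\cH(UZ)\to\cH(VZ),
\]
one for each word $Z$, which is natural with respect to bijections of $Z$. Composites, linear combinations and adjoints are taken componentwise. By naturality, $T$ can be applied to any subset of a finite typed set that has been identified with $U$, the other wires being spectators. In particular we have processes $T\otimes1_Y$, given by $(T\otimes1_Y)_Z=T_{YZ}$, and $1_Y\otimes T$, obtained from it by reordering wires. We call these operations \emph{padding}. They preserve composites, linear combinations and adjoints.

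Say that $T:U\to V$ and $T':U'\to V'$ \emph{interchange} if
\begin{equation}\label{interchange}
(T\otimes1_{V'})(1_U\otimes T')=(1_V\otimes T')(T\otimes1_{U'}).
\end{equation}
Arbitrary processes need not do so. We will use those generated by the following \emph{basic processes}:
\begin{itemize}
\item each bijection $U\to V$, acting by relabelling;
\item each $a\in A(U)$, acting on every summand of $\cH(UZ)$;
\item for each source $s$, the \emph{creation} $c_s:\varnothing\to s$, which includes the summand $H_\Pi$ of $\cH(Z)$ in the summand $H_{\{s\}\cup\Pi}$ of $\cH(sZ)$;
\item its adjoint, the \emph{annihilation} $c_s^\dag$.
\end{itemize}
Creation is an isometry. Annihilation kills the summands of $\cH(sZ)$ in which the displayed wires $s$ do not form a block, and projects $H_{\{s\}\cup\Pi}$ orthogonally onto $H_\Pi$.

\begin{lemma}[Interchange]\label{inter}
Any two basic processes interchange.
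\end{lemma}

\begin{proof}
Bijections interchange with all processes, by naturality. Algebra elements on disjoint wires commute by the definition of $A$. A creation interchanges with an algebra element because the inclusions are intertwiners. Two creations interchange because both orders give the same inclusion.

Consider next $c_s$ and $c_t^\dag$, applied to a summand $H_\Pi$ of $\cH(tZ)$. Here $s$ and $t$ denote disjoint sets of wires, possibly of the same source type. Both orders give zero unless $t$ is a block of $\Pi$. If it is, write $\Pi=\Pi_0\cup\{t\}$, and choose one labelling of $\Pi_0\cup\{s,t\}$. Annihilating first sends $v\in H_\Pi$ to $P_{\Pi_0}v$, while creating first sends it to $P_{\Pi_0\cup\{s\}}v$. These agree by Lemma~\ref{square}(1). The remaining cases follow by taking adjoints.
\end{proof}

Let \cat D be the category whose objects are words, and whose morphisms are the linear combinations of composites of padded basic processes. Equation \eqref{interchange} is preserved by padding, composition and linear combination in either variable. So it holds throughout \cat D, and defines a tensor product there. The bijections that reorder words are natural by the definition of padding. This makes \cat D a $\Bbbk$-linear strict symmetric monoidal \dag-category, whose unit is the empty word.

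\begin{lemma}[Scalars]\label{scalars}
The scalars of \cat D are $\Bbbk$. If $\Phi$ and $\Phi'$ are groupings of $U$, if $c_\Phi:\varnothing\to U$ creates the blocks of $\Phi$, and if $a\in A(U)$, then
\[
c_{\Phi'}^\dag\,a\,c_\Phi=\begin{cases}\omega(a)1&\text{if }\Phi=\Phi',\\0&\text{otherwise,}\end{cases}
\]
where $\omega(a)$ is computed using any labelling of $\Phi$.
\end{lemma}

\begin{proof}
The process $ac_\Phi$ maps the summand $H_\Pi$ of $\cH(Z)$ into the summand $H_{\Phi\cup\Pi}$ of $\cH(UZ)$, which $c_{\Phi'}^\dag$ kills unless $\Phi'=\Phi$. In that case the composite is the compression of $a$ to $H_\Pi$. This is multiplication by $\omega(a)$ by Lemma~\ref{square}(2), whatever $Z$ and $\Pi$ are.

Now take any composite $\varnothing\to\varnothing$ of padded basic processes. By Lemma~\ref{inter} we can move all creations to the beginning and all annihilations to the end. A bijection can be moved past an algebra element by relabelling that element, and can then be absorbed into a grouping. The composite therefore has the form $c_{\Phi'}^\dag ac_\Phi$, and is a multiple of the identity. The identity is nonzero since $\cH(\varnothing)\neq0$.
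\end{proof}

\subsection*{Completing the category}

It remains to adjoin \dag-limits without acquiring new scalars or losing the tensor product. We use the techniques of W*-categories \cite{GLR}.

\begin{lemma}[Completion]\label{complete}
The category \cat D embeds, preserving $\otimes$, \dag\ and linear combinations, in a theory with scalars $\Bbbk$, in which every isometry is a kernel and the subcategory of isometries has directed colimits.
\end{lemma}

\begin{proof}
Put $\widehat\cH(U)=\bigoplus_Z\cH(UZ)$. The processes $U\to V$ form a weakly closed space of bounded operators $\widehat\cH(U)\to\widehat\cH(V)$. Let $\cat M(U,V)$ be the weak closure of $\cat D(U,V)$. Taking adjoints is weakly continuous, and composition is weakly continuous in each variable. Padding is also weakly continuous, because $T\otimes1_Y$ is the restriction of $T$ to the summands whose spectator word begins with $Y$. Hence \cat M is closed under these operations. Equation \eqref{interchange} extends to \cat M by taking limits in one variable at a time. So \cat M is a symmetric monoidal \dag-category, and its scalars are still $\Bbbk$ by Lemma~\ref{scalars}.

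Define a category \cat Q as follows. An object is a set-indexed family of words $(U_i)$, together with a projection $P$ on $\bigoplus_i\widehat\cH(U_i)$ whose matrix entries lie in \cat M. A morphism to $((V_j),P')$ is a bounded operator $T=P'TP$ with matrix entries in \cat M. Morphisms are closed under composition, adjoints and weak limits. Families are tensored by forming all concatenations, and morphisms are tensored entrywise. The result is bounded and functorial: $T\otimes1$ is a direct sum of restrictions of $T$, the same holds for $1\otimes T'$ after reordering, and $T\otimes T'$ is their product in either order. The coherence isomorphisms come from reindexing families and reordering words. Thus \cat Q is a symmetric monoidal \dag-category with bilinear tensor product, scalars $\Bbbk$, and orthogonal direct sums of arbitrary families.

\emph{Finite \dag-limits.} For $T$ as above and small $c>0$, the powers $(P-cT^\dag T)^n$ converge strongly to the projection onto $\ker T\cap\operatorname{ran}P$. This projection defines a \dag-kernel of $T$. Every isometry $k$ is a kernel of $1-kk^\dag$. Given a finite forest-shaped diagram, let $B$ be the direct sum of its leaves. Each pair of paths from leaves to a common vertex gives two morphisms out of $B$. The joint \dag-kernel $k$ of their differences is a limit of the diagram, and the normalization condition is $k^\dag k=1$.

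\emph{Simple unit.} If $m:X\to I$ is a nonzero monomorphism, then $mm^\dag$ is a nonzero scalar. So $m$ is also a split epimorphism, and is invertible.

\emph{Directed colimits.} Write $|X|$ for the range of the projection defining an object $X$. Given a directed diagram of isometries between objects $X_\alpha$, let $j_\alpha:|X_\alpha|\to L$ be its colimit in Hilbert spaces and isometries. Each $j_\alpha^\dag j_\beta$ is a morphism of \cat Q. Call an isometry $k:|X|\to L$ \emph{good} if every $j_\alpha^\dag k$ is a morphism. Choose a maximal orthogonal family of nonzero ranges of good isometries. The sum $k:|X|\to L$ of corresponding isometries is again good.

Suppose that $t=(1-kk^\dag)j_\alpha$ is nonzero for some $\alpha$. All the operators $j_\beta^\dag t$ are morphisms, including $j_\alpha^\dag t=t^\dag t$. The polar part of $t$ is the strong limit of $t(t^\dag t+\varepsilon)^{-1/2}$ as $\varepsilon\to0$. Restricting it to its support gives a nonzero good isometry orthogonal to $k$, which contradicts maximality. So $k$ is unitary, and the morphisms $k^\dag j_\alpha$ form a cocone of isometries. Any other such cocone $m_\alpha$ induces a unique isometry $m$ on $L$, and $mk=\lim_\alpha m_\alpha j_\alpha^\dag k$ is a morphism. Hence $X$ is the colimit.
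\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the set of all pairs consisting of an experiment, up to isomorphism, and a table passing every level over $\Bbbk$. For each pair choose a factorizing state by Lemma~\ref{factor}. Form the disjoint union of their setups. Its algebra $A_\infty$ is the algebraic tensor product of the individual algebras, and the product of the chosen states is a factorizing state on it. Let $\cat Q_\Bbbk$ be the theory that Lemma~\ref{complete} produces from this state.

To implement one of the experiments, represent each wire by the corresponding one-letter word, each source $s$ by $c_s$, and each gate $g$ by its symbols in $A(W_g)$. By Lemma~\ref{scalars}, the probability of $h_j$ is $\omega(q_j^{(1)})=p_j$. This proves $2\Rightarrow3$, and Lemma~\ref{sound} gives $1\Rightarrow2$.
\end{proof}

\subsection*{Bell experiments}

For a Bell experiment, write $C_{qc}$ for the set of tables obtained from a unit vector and projective measurements on a single Hilbert space, with the measurements of different parties commuting. Write $C_q$ for the tables obtained from tensor products of finite-dimensional Hilbert spaces.

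\begin{corollary}\label{bell}
For a Bell experiment with any number of parties, the tables predicted by theories are exactly those in $C_{qc}$.
\end{corollary}

\begin{proof}
The GNS representation of a state witnessing level $1$ is a commuting-operator model. Conversely, the $n$th tensor power of such a model witnesses level $n$.
\end{proof}

\noindent
Ji, Natarajan, Vidick, Wright and Yuen constructed a two-player game that can be won with certainty in $C_{qc}$, but with probability at most $\frac12$ using tensor products of Hilbert spaces \cite{J}. The theory $\cat Q_\C$ wins this game. So the separator axiom of \cite{HK} has an observable consequence which does not follow from all of the other axioms together.

\section{Detecting the complex numbers}

By Theorem~\ref{main}, a table excludes all theories with self-adjoint scalars precisely when it fails some level over $\R$. We now check that ordinary quantum theory produces such a table. The experiment is a variant of the one by which Renou and coauthors excluded real Hilbert spaces \cite{R}, and the idea of the proof is theirs. What we add is that the conclusion holds for every theory.

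\begin{theorem}
There is a network experiment, and a rational table predicted by \cat{FdHilb}, such that every theory predicting this table has a scalar that is not self-adjoint. If its self-adjoint scalars are Dedekind-complete, then its scalars are exactly $\C$.
\end{theorem}

\begin{proof}
One source is shared by Alice and Bob, and another by Bob and Charlie. We describe binary measurements by $\pm1$-valued observables. For $k=1,2,3$, Alice, Bob and Charlie have observables $A_k$, $B_k$ and $C_k$. Bob also has observables $B_{kl}$ for $k<l$, and a measurement $(E_\epsilon)$ indexed by the triples of signs with $\epsilon_1\epsilon_2\epsilon_3=-1$.

In \cat{FdHilb}, let both sources emit $(|00\rangle+|11\rangle)/\sqrt2$, and let $A_k$ and $C_k$ be the Pauli matrix $\sigma_k$. On Bob's first qubit put $B_k=\sigma_k^T$ and $B_{kl}=(3B_k+4B_l)/5$. Let $E_\epsilon$ project onto the joint eigenspace of Bob's two qubits on which $\sigma_k\otimes\sigma_k=\epsilon_k$ for all $k$. The resulting table is rational. Any state on $A_1$ which reproduces it satisfies
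\[
\omega(A_kB_l)=\delta_{kl},\quad\omega(A_kB_{kl})=\tfrac35,\quad\omega(A_lB_{kl})=\tfrac45,\quad\omega\big(E_\epsilon(1-\epsilon_kA_kC_k)\big)=0.
\]
In its GNS representation, the first equation says that the vectors $A_k\xi=B_k\xi$ are orthonormal. The next two then give $(3A_k+4A_l)\xi=5B_{kl}\xi$. Hence $(3A_k+4A_l)^2\xi=25\xi$, so $A_kA_l+A_lA_k$ kills $\xi$. It also kills each $A_m\xi=B_m\xi$, since it commutes with $B_m$. Putting $J=A_1A_2A_3$, three transpositions give $J^*\xi=-J\xi$.

The last equation gives $A_kC_kE_\epsilon\xi=\epsilon_kE_\epsilon\xi$. So $J'=C_1C_2C_3$ satisfies $JJ'\xi=-\xi$. We conclude that $\omega(JJ')=-1$ and $\omega(J^*J')=1$. Since $J$ and $J'$ are supported on different sources, this violates \eqref{transpose}, and the table fails level $1$ over $\R$. The first claim follows from Lemma~\ref{sound}, and the second from Vicary's classification of Dedekind-complete scalars.
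\end{proof}

\section{Duals and Dedekind completeness}

Since $\cat Q_\C$ has complex scalars, assuming Dedekind completeness removes no predictions. This changes if every object $X$ has a \emph{dual}: an object $X^*$ with morphisms $\eta:I\to X^*\otimes X$ and $\varepsilon:X\otimes X^*\to I$ satisfying the snake equations. In this section we consider Bell experiments with two parties.

We begin with a form of the standard fact that duals force finite-dimensionality; compare \cite{DR}.

\begin{lemma}\label{duals}
If a theory has duals and Dedekind-complete self-adjoint scalars, then its Bell predictions lie in $C_q$.
\end{lemma}

\begin{proof}
Each $\cat C^\pm(I,X)$ is an inner product space over $\R$ or $\C$. Given orthonormal vectors $x_1,\dots,x_n$ in it, put $y_i=(1\otimes x_i^\dag)\eta$ and $z_i=(x_i^\dag\otimes1)\varepsilon^\dag$. The snake equation gives $z_i^\dag y_i=x_i^\dag x_i=1$, so $\|y_i\|^2+\|z_i\|^2\geq2$. Since $\sum_ix_ix_i^\dag$ is a projection, summing gives $2n\leq\|\eta\|^2+\|\varepsilon^\dag\|^2$. So these spaces are finite-dimensional.

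An implementation on $X\otimes Y$ therefore gives commuting measurements on the finite-dimensional Hilbert space $\cat C^\pm(I,X\otimes Y)$, which we may complexify. By Tsirelson's theorem \cite[Theorem 1]{SW}, a table arising from commuting measurements in finite dimension lies in $C_q$.
\end{proof}

To see why completeness matters here, consider the original setting of Abramsky and Coecke, in which \dag-equalizers are not required. A symmetric monoidal \dag-category is \emph{\dag-compact} if it has duals for which $\varepsilon^\dag$ and $\eta$ differ by the symmetry.

\begin{theorem}
The Bell tables predicted by ordered \dag-compact categories with \dag-biproducts are exactly those in $C_{qc}$.
\end{theorem}

\begin{proof}
One inclusion is level $1$ of Lemma~\ref{sound}. For the other we use the main theorem of Lin \cite{Lin}: every table in $C_{qc}$ is a limit of tables $\tau(\sigma A^x_a\sigma B^y_b)$, where $\tau$ is a faithful tracial state on a von Neumann algebra $M$, the element $\sigma\in M$ is positive with $\tau(\sigma^2)=1$, and $(A_a^x)_a$ and $(B_b^y)_b$ are families of positive elements summing to $1$.

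We may take these families to be projections. If all have $m$ outcomes, let $v$ be the column of square roots of one family, and consider the self-adjoint unitary $u=\left(\begin{smallmatrix}0&v^*\\v&1-vv^*\end{smallmatrix}\right)$ in $M_{m+1}(M)$. The projections $ue_{aa}u$ for $1\leq a\leq m$, with $ue_{00}u$ added to the first, sum to $1$ and have the given family as their $(0,0)$ entries. We then replace $\sigma$ by $\sqrt{m+1}\,\sigma e_{00}$.

Now take the oriented Brauer category with strands labelled by $M$, as in \cite{MS}. Its scalars are the rational functions $\C(r)$, where $r$ is self-adjoint and is ordered above every real number. Its objects are words in $X$ and $X^*$. Its morphisms are linear combinations of oriented matchings, each strand carrying a label from $M$ in which the diagram is $\C$-linear. Composition multiplies the labels along a strand, and replaces a loop labelled $b$ by $r^2\tau(b)$. The \dag-functor reflects diagrams and takes adjoints of labels and coefficients. This category is \dag-compact.

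A nonzero morphism $x$ out of $I$ has some number $n$ of strands, and has the form $r^k(\sum_\pi x_\pi+O(r^{-1}))$. Here $\pi$ ranges over matchings, and the elements $x_\pi$ of the algebraic tensor power $M^{\otimes n}$ are not all zero. Gluing two matchings gives $n$ loops if they are equal and fewer otherwise, so
\[
x^\dag x=r^{2k+2n}\Big(\sum_\pi\tau^{\otimes n}(x_\pi^*x_\pi)+O(r^{-1})\Big)>0.
\]
The category is therefore ordered, and remains so when we adjoin \dag-biproducts by forming matrices. Let the source be $r^{-1}$ times the cup labelled $\sigma$, and let the measurements be labelled strands. The probabilities are $\tau(\sigma A_a^x\sigma B_b^y)$. A limit of such tables is predicted by an ultraproduct of such categories.
\end{proof}

One might hope that \dag-limits, or some further algebraic axioms such as square roots or a spectral theorem, would restore the conclusion of Lemma~\ref{duals}. They cannot. We use the first-order language with sorts for objects and morphisms, and symbols for composition, addition, \dag\ and the symmetric monoidal structure. The argument adapts the use that Goldbring and Hart made of \cite{J} for tracial algebras \cite{GH}.

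\begin{theorem}\label{godel}
Let $\mathsf T$ be a recursively enumerable set of first-order sentences true in \cat{FdHilb}. Then there are a theory with duals satisfying $\mathsf T$, and a two-player game, such that the theory predicts a win with probability $1$, while every table in $C_q$ wins with probability at most $\frac12$.
\end{theorem}

\begin{proof}
Being a theory with duals is expressed by a recursive list of first-order sentences, which we add to $\mathsf T$. The main theorem of \cite{J} computes from each Turing machine $M$ a game with rational question probabilities, whose supremal winning probability over $C_q$ is $1$ if $M$ halts and at most $\frac12$ otherwise.

For an implementation of this game, the losing probability $\ell$ is a nonnegative rational combination of probabilities of histories. Let $\varphi_{M,k}$ be the sentence saying that there are an implementation and a morphism $x$ out of $I$ with $k\ell+x^\dag x=1$. If $M$ halts, every $\varphi_{M,k}$ is true in \cat{FdHilb}. So the machines for which $\mathsf T$ refutes some $\varphi_{M,k}$ form a recursively enumerable set of nonhalting machines. This set must omit some nonhalting machine $M$.

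For this $M$, choose a model of $\mathsf T\cup\{\varphi_{M,k}\}$ for each $k$, and take a nonprincipal ultraproduct. It satisfies $\mathsf T$, and has an implementation with $\kappa\ell+x^\dag x=1$, where $\kappa$ is the class of the sequence $(k)$. For every natural number $n$, the scalar $\kappa$ is $n$ plus a squared norm, since this holds for each $k\geq n$. So for any embedding from Lemma~\ref{order} we have $0\leq\ell\leq1/n$ for all $n$, and $\st(\ell)=0$.
\end{proof}

\section{Technical discussion}

Theorem~\ref{main} can be read in two directions. For the categorical axioms, it says that every table they forbid is refuted by a finite semidefinite program. For inflation, it says that the limiting sets for all networks fit together into one compositional theory. An argument about a network might introduce ancillas, swap tests, reversed sources or a larger experiment. As long as it is valid in every theory, it cannot exclude any table that survives plain inflation.

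The spaces $\cH(U)$ are related to the Fock spaces that Gu\c t\u a and Maassen associate to combinatorial species \cite{GM}. The orthogonality of distinct groupings resembles the behaviour of normalized diagrams in Deligne's interpolation categories \cite{De} as the dimension tends to infinity. What the present construction needs in addition is that gates may couple wires from different sources arbitrarily. For this reason $H_\Pi$ is defined as a space of invariant vectors, and may be larger than the tensor product of the spaces of its blocks. Lemma~\ref{square} shows that these larger spaces still support a tensor product of processes.

One case is left undetermined. For theories with both duals and \dag-limits, but with no completeness assumption, Corollary~\ref{bell} and Theorem~\ref{godel} show that the Bell predictions lie in $C_{qc}$ and go beyond the closure of $C_q$. We do not know whether they exhaust $C_{qc}$.

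\begin{thebibliography}{99}
\small
\bibitem{AC} S. Abramsky and B. Coecke. A categorical semantics of quantum protocols. \emph{Logic in Computer Science} 19 (2004), 415--425.
\bibitem{De} P. Deligne. La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel. In \emph{Algebraic Groups and Homogeneous Spaces}, 2007.
\bibitem{DH} M. Di Meglio and C. Heunen. Dagger categories and the complex numbers: axioms for the category of finite-dimensional Hilbert spaces and linear contractions. arXiv:2401.06584.
\bibitem{DR} S. Doplicher and J. E. Roberts. A new duality theory for compact groups. \emph{Invent. Math.} 98 (1989).
\bibitem{GLR} P. Ghez, R. Lima and J. E. Roberts. W*-categories. \emph{Pacific J. Math.} 120 (1985).
\bibitem{GH} I. Goldbring and B. Hart. The universal theory of the hyperfinite II$_1$ factor is not computable. arXiv:2006.05629.
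\bibitem{GM} M. Gu\c t\u a and H. Maassen. Symmetric Hilbert spaces arising from species of structures. \emph{Math. Z.} 239 (2002).
\bibitem{H} C. Heunen. An embedding theorem for Hilbert categories. \emph{Theory Appl. Categ.} 22 (2009).
\bibitem{HK} C. Heunen and A. Kornell. Axioms for the category of Hilbert spaces. \emph{Proc. Natl. Acad. Sci.} 119 (2022). arXiv:2109.07418.
\bibitem{J} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383.
\bibitem{LT} S. Lack and S. Tobin. A characterisation for the category of Hilbert spaces. \emph{Appl. Categ. Structures} 33 (2025).
\bibitem{Li} A. Lieberman. The structure of certain unitary representations of infinite symmetric groups. \emph{Trans. Amer. Math. Soc.} 164 (1972).
\bibitem{LGG} L. T. Ligthart, M. Gachechiladze and D. Gross. A convergent inflation hierarchy for quantum causal structures. \emph{Comm. Math. Phys.} 401 (2023).
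\bibitem{LG} L. T. Ligthart and D. Gross. The inflation hierarchy and the polarization hierarchy are complete for the quantum bilocal scenario. arXiv:2212.11299.
\bibitem{Lin} J. Lin. Tracially embeddable strategies: lifting $\mathrm{MIP}^*$ tricks to $\mathrm{MIP}^{co}$. arXiv:2304.01940.
\bibitem{MS} A. McSween and A. Savage. Affine oriented Frobenius Brauer categories. \emph{Comm. Algebra} 51 (2023).
\bibitem{MK} F. Moradi Kalarde, S. Boreiri, X. Xu, L. Tendick, S. Beigi, P. Perinotti, T. Guaita and M.-O. Renou. Fermions are fundamentally more nonlocal than Bosons. arXiv:2606.12363.
\bibitem{NW} M. Navascu\'es and E. Wolfe. The inflation technique completely solves the causal compatibility problem. \emph{J. Causal Inference} 8 (2020).
\bibitem{PNA} S. Pironio, M. Navascu\'es and A. Ac\'in. Convergent relaxations of polynomial optimization problems with noncommuting variables. \emph{SIAM J. Optim.} 20 (2010).
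\bibitem{R} M.-O. Renou, D. Trillo, M. Weilenmann, T. P. Le, A. Tavakoli, N. Gisin, A. Ac\'in and M. Navascu\'es. Quantum theory based on real numbers can be experimentally falsified. \emph{Nature} 600 (2021).
\bibitem{SW} V. B. Scholz and R. F. Werner. Tsirelson's problem. arXiv:0812.4305.
\bibitem{St} E. St\o rmer. Symmetric states of infinite tensor products of C*-algebras. \emph{J. Funct. Anal.} 3 (1969).
\bibitem{V} J. Vicary. Completeness of \dag-categories and the complex numbers. \emph{J. Math. Phys.} 52 (2011).
\bibitem{W} E. Wolfe, A. Pozas-Kerstjens, M. Grinberg, D. Rosset, A. Ac\'in and M. Navascu\'es. Quantum inflation: a general approach to quantum causal compatibility. \emph{Phys. Rev. X} 11 (2021). arXiv:1909.10519.
\bibitem{XKR} X. Xu, I. Klep and M.-O. Renou. Quantum inflation and source-transfer hierarchies are complete for tree networks. arXiv:2609.19310.
\end{thebibliography}

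\end{document}
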